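# The cut locus of the asymmetric Euler top and of its Lorentzian and sub-Riemannian analogues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cut time of every geodesic of every left-invariant Riemannian or sub-Riemannian structure on a connected simple three-dimensional Lie group. This includes the free rigid body with three different moments of inertia. The same proof gives the cut time of timelike geodesics of the Lorentzian structures $I_1u_1^2-I_2u_2^2-I_3u_3^2$ on $\widetilde{SL}_2(\mathbb R)$ for all $I_1\le I_2\le I_3$, and of their sub-Lorentzian limits. No axial symmetry is assumed.

## 1. Introduction

### Previous results

On simple three-dimensional groups, the cut loci known to me all require an extra one-parameter symmetry, which makes the geodesics elementary.

- **Riemannian:** Sakai [1] treated Berger spheres. Bates and Fassò [2] found the conjugate locus of the axisymmetric top. Podobryaev and Sachkov [3] found the axisymmetric cut loci on $SO_3$, $SU_2$, $PSL_2$ and $SL_2$.
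- **Sub-Riemannian:** Boscain and Rossi [4], and Berestovskii and Zubareva, treated the rotationally symmetric structures.
- **Lorentzian:** following Grong and Vasil'ev [5], Podobryaev treated $I_2=I_3$ and, in the source paper [6], $I_1=I_2<I_3\le\infty$.

Without this symmetry, the geodesics of the top have been known since Jacobi. Beschastnyi and Sachkov [7] obtained upper bounds for the sub-Riemannian cut time on $SO_3$. As far as I know, the exact cut time was open in all these geometries. I could not run a literature search.

Problems with elliptic geodesics have been solved on solvable groups, including sub-Riemannian $SE_2$ and $SH_2$ [8] and the standard metric on Sol [9]. From Sachkov's work [8] I take the general scheme: use reflections and midpoint coordinates, exclude conjugate points, and finish by a covering argument. The main new steps are a closed formula for the Jacobian (§4) and a Wronskian identity that controls its sign (§5).

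### Setting

Let $\varepsilon=(1,1,1)$ or $(1,-1,-1)$. Consider the quaternions or split quaternions, with anticommuting units satisfying $e_i^2=-\varepsilon_i$ and $e_je_k=\varepsilon_ie_i$ for cyclic $(i,j,k)$. Put $\langle x,y\rangle=x_0y_0+\sum\varepsilon_ix_iy_i$. For pure elements, $xy=-\langle x,y\rangle+x\times y$.

Let $G$ be the universal cover of the group $\langle q,q\rangle=1$. On $SU_2$ put $(z_1,z_2,z_3)=(q_1,q_2,q_3)$. On $\widetilde{SL}_2$ use the global coordinates $(z_1,z_2,z_3)=(c,q_2,q_3)$, where $c=\arg(q_0+\sqrt{-1}\,q_1)\in\mathbb R$.

Let $B=\operatorname{diag}(b_1,b_2,b_3)$, with at most one $b_i$ zero. A curve $g'=\frac12gu$ with $u\in\operatorname{im}B$ has length
$$\int\Big(\sum_{b_i\ne0}\varepsilon_iu_i^2/b_i\Big)^{1/2}dt .$$

| Case | Group | Parameters | Optimal means |
|---|---|---|---|
| (S) | $SU_2$ | $b_1\ge b_2\ge b_3\ge0$ | shortest |
| (R) | $\widetilde{SL}_2$ | $b_1\ge0\ge b_2\ge b_3$ | shortest |
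| (L) | $\widetilde{SL}_2$ | $b_1\ge b_2\ge b_3\ge0$ | longest |

In (L), admissible controls have $u_1\ge0$ and a nonnegative radicand. This is the problem of [6], with $I_i=1/b_i$.

Cases (S) and (R) contain, up to isomorphism, all left-invariant Riemannian and sub-Riemannian structures on these groups. To see this, diagonalize the Killing form with respect to the metric, noting that a bracket-generating plane is Killing-nondegenerate. We call $B$ *regular* if the $b_i$ are distinct and nonzero. Then $b_1b_2b_3>0$ in all three cases.

Geodesics satisfy
$$g'=\tfrac12\,g\,Bm,\qquad m'=m\times Bm. \tag{1}$$
The quantities $E=\langle m,Bm\rangle$, $K=\langle m,m\rangle$ and $gmg^{-1}$ are conserved, and $\sqrt E$ is the speed. Solutions exist for all time. Indeed, $K$ is definite in (S), $E-bK$ is definite on $\widetilde{SL}_2$ for $b_2<b<b_1$, and for $b_1=b_2$ the equation for $m$ reduces to a linear one.

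For $m(0)=p$ define
$$\Phi(p)=g(-1)^{-1}g(1),\qquad q(s)=g(-s)^{-1}g(s)=\Phi(sp).$$
Thus $\Phi$ is the exponential map, reparametrized by the covector at the midpoint. We will see that $z_i\circ\Phi$ is odd in $p_i$, so $R_i(p)=z_i(\Phi(p))/p_i$ is analytic. Put
$$s_*(p)=\inf\{s>0:\ (R_1R_2R_3)(sp)=0\},\qquad \inf\emptyset=\infty .$$

### Results

**Theorem A.** *In cases (S), (R) and (L), let $E(p)>0$, with $p_1>0$ in (L). The geodesic with $m(0)=p$ is optimal on a time interval of length $t$ if and only if $t\le2s_*(p)$. In particular, its cut point, if any, lies in $\{z_1z_2z_3=0\}$. For regular $B$ in (L), null geodesics have no cut points.*

To make this explicit, let $b_1>b_2>b_3$. Throughout, $\{i,j,k\}=\{1,2,3\}$. Put
$$P_i=\varepsilon_ip_i^2,\qquad \beta_i=(b_i-b_j)(b_i-b_k),\qquad E_i=E-b_iK.$$
Then $\beta_jP_j-\beta_iP_i=(b_j-b_i)E_k$. Call $p$ *generic* if $E_1E_2E_3\neq0$.

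Exactly one index $h$ has $\varepsilon_h\beta_h<0$. For generic $p$, name the other two $l,d$ so that $\beta_hP_h\le0\le\beta_lP_l<\beta_dP_d$. Set
$$\Omega^2=\beta_dP_d-\beta_hP_h,\qquad \kappa^2\Omega^2=\beta_lP_l-\beta_hP_h,$$
$$(f_h,f_l,f_d)=\Omega\,(\operatorname{ns},\operatorname{ds},\operatorname{cs})(\Omega s,\kappa),\qquad 
\Theta_i(s)=\int_0^s\frac{b_if_i^2+E\beta_i}{f_i^2+K\beta_i}\,ds .$$

**Theorem B.** *Let $b_1>b_2>b_3$, and let $p$ be generic and as in Theorem A.*

- *In (S), $s_*$ is the unique solution of $\sqrt K\max(\Theta_1,\Theta_2)=\pi$.*
- *In (L), $s_*=\infty$ if $K\le0$. Otherwise $s_*$ is the unique solution of $\sqrt K\max(\Theta_2,\Theta_3)=\pi$.*

In (R), the functions $R_i$ are computed by Lemma 3 below.

The remaining connected simple three-dimensional groups are $SO_3$ and $\widetilde{SL}_2/\langle\exp(N\pi e_1)\rangle$, $N\ge1$. Define the *wall* in $G$ to be $\{q_0=0\}$ and $\{|c|=N\pi/2\}$, respectively. Let $s_w(p)$ be the first $s>0$ at which $\Phi(sp)$ meets it.

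**Theorem C.** *For every left-invariant Riemannian or sub-Riemannian structure on these quotients, the cut time is $2\min(s_*,s_w)$.*

**Corollary D (the asymmetric top).** *For regular $B$ in (S), the cut locus of the identity in $SU_2$ is contained in*
$$\{q_1=0,\ q_0\le0\}\cup\{q_2=0,\ q_0\ge0\}.$$
*On $SO_3$ it consists of all half-turns and a possibly empty set of rotations about axes perpendicular to the middle axis of inertia.*

Section 8 extends the optimality criterion to all left-invariant Riemannian metrics on $\widetilde{SE}_2$ and Sol.

## 2. The upper bound

Let $r_i$ change the sign of $e_i$. It is an anti-automorphism of the algebra, and its lift to $G$ changes the sign of $z_i$. If $(g,m)$ solves (1), so does $\big(r_i(g(-t))^{-1},\,r_im(-t)\big)$. Hence
$$\Phi\circ r_i=r_i\circ\Phi. \tag{2}$$

**Lemma 1.** *Let $u$ be a bounded admissible control. Let $A$ be a set of positive measure on which $u$ stays in a compact set of vectors of positive length. The endpoint map is a submersion at $u$ with respect to bounded $\operatorname{im}B$-valued perturbations supported in $A$.*

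*Proof.* A covector annihilating the image of the differential gives a solution of $\mu'=\mu\times u$ with $B\mu=0$ almost everywhere on $A$. If $B$ is invertible, then $\mu=0$. If $b_i=0$, then $\mu_j,\mu_k$, and hence their derivatives $\pm\mu_iu_k,\pm\mu_iu_j$, vanish almost everywhere on $A$. Again $\mu=0$. ∎

The same argument shows that the control $Bm$ of a geodesic with $E>0$ determines $m$, also infinitesimally.

**Proposition 2.** *If $s>s_*(p)$, then $g|_{[-s,s]}$ is not optimal.*

*Proof.* Suppose it is optimal, and let $R_i(s_0p)=0$ with $0<s_0<s$.

If $p_i\ne0$, then by (2) the covector $r_ip$ gives a different geodesic from $g(-s_0)$ to $g(s_0)$ with the same speed. Inserting it gives another optimal curve. By Lemma 1 and the multiplier rule, this curve solves (1), so it is analytic. It agrees with $g$ on an interval, a contradiction.

If $p_i=0$, then (2) gives $\partial\Phi/\partial p_i=0$ at $s_0p$, and Jacobi's usual argument applies. The control variation $B\,\partial m/\partial p_i$ is nonzero, is orthogonal to $u$, and gives a Jacobi field vanishing at $\pm s_0$. Extended by zero, it is a null vector of the semidefinite second variation on $[-s,s]$, so it lies in the kernel. Kernel elements orthogonal to $u$ come from solutions of the linearized geodesic equation and are analytic. This is again a contradiction. ∎

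## 3. Separation at the midpoint

Let $b_1>b_2>b_3$ and let $p$ be generic. The functions $f_i$ are odd and depend on $p$ only through $E,K$. They satisfy
$$f_i\sim1/s\quad(s\to0),\qquad f_i'=-f_jf_k,\qquad f_i^2-f_j^2=(b_j-b_i)E_k. \tag{3}$$
Therefore $\Delta=f_i^2+\beta_iP_i$ is independent of $i$. Define, at first for small $s>0$,
$$F=f_1f_2f_3,\quad \tau_i=\frac{f_i}{f_jf_k},\quad w_i=1+\frac{K\beta_i}{f_i^2},\quad \rho_i=b_i+\frac{E\beta_i}{f_i^2},\quad a_i=\int_0^s\rho_i .$$
Then $\Delta'=-2F$. Substitution of (3) gives
$$\rho_i-b_jw_i=(b_i-b_j)f_k^2/f_i^2, \tag{4a}$$
$$(b_j-b_k)f_i^2w_i=(b_i-b_k)f_j^2-(b_i-b_j)f_k^2, \tag{4b}$$
$$(b_j-b_k)f_i^2\rho_i=b_j(b_i-b_k)f_j^2-b_k(b_i-b_j)f_k^2, \tag{4c}$$
$$(b_j-b_k)\tau_i'=b_j-b_k+\beta_jE_k/f_j^2-\beta_kE_j/f_k^2, \tag{4d}$$
$$\rho_i\rho_j=b_ib_j+Eb_k(b_i-b_j)^2\tau_k^2. \tag{4e}$$
Multiplying (4d) by $E$ and integrating gives
$$E_ka_j-E_ja_k=E(b_j-b_k)\tau_i. \tag{4f}$$

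Define $y_0,y_i,Y_i,H_i$ by
$$q_0=\frac{y_0}{\sqrt\Delta},\qquad q_i=\frac{p_iy_i}{\sqrt\Delta},\qquad Y_i=\frac{y_i}{f_i},\qquad Y_j-Y_k=(b_j-b_k)\tau_iH_i. \tag{5}$$
Here $q_i/p_i$ always means the analytic quotient. We have $Y_i=b_is+O(s^3)$ and $H_i(0)=1$.

**Lemma 3.** *We have*
$$f_jy_j-f_ky_k=(b_j-b_k)y_0. \tag{6}$$
*With $\chi=Kb_k(b_i-b_j)\tau_k$,*
$$Y_j'=\chi Y_j+\rho_jH_i,\qquad H_i'=-K\rho_iY_j-\chi H_i. \tag{7}$$
*In particular, $y_0,y_i,Y_i,H_i$ depend only on $E,K,s$. For small $s$,*
$$Y_i=\sqrt{w_i}\,\frac{\sin(\sqrt K\Theta_i)}{\sqrt K},\qquad H_i=\sqrt{w_i}\cos(\sqrt K\Theta_i), \tag{8}$$
*with the usual interpretation for $K\le0$.*

*Proof.* By continuity we may assume $p_1p_2p_3\neq0$. Euler's equations are $m_i'=\gamma_im_jm_k$, where $\gamma_i=\varepsilon_i(b_k-b_j)$ for cyclic indices. Note that $\gamma_j\gamma_kp_i^2=f_i^2-\Delta$. Using this and (3), differentiation verifies the addition formula
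$$m(\pm s)=S\pm D,\qquad S_i=\frac{p_if_jf_k}{\Delta},\qquad D_i=\frac{\gamma_ip_jp_kf_i}{\Delta}.$$

Write $m_\pm=m(\pm s)$ and $q=q_0+v$. We have $qm_+=m_-q$ and $q'=\frac12\big((Bm_-)q+q(Bm_+)\big)$. Their pure parts are
$$v\times S+q_0D=0,\qquad v'=q_0BS+v\times BD. \tag{9}$$
The first equation is (6). Thus, for small $s$, there is a scalar $\lambda$ with
$$f_iy_i=(b_i-\lambda)y_0\qquad(i=1,2,3). \tag{10}$$
The second equation in (9) reads
$$\Delta y_i'+Fy_i=b_if_jf_ky_0+\frac{b_k(\Delta-f_j^2)f_ky_j-b_j(\Delta-f_k^2)f_jy_k}{b_j-b_k}.$$
By (10), the terms without $\Delta$ cancel. In terms of the $Y_i$, what remains is
$$(b_j-b_k)\tau_iY_i'=b_k(Y_j-Y_i)+b_j(Y_i-Y_k). \tag{11}$$

Equation (10) also gives $(b_j-b_k)f_i^2Y_i=(b_i-b_k)f_j^2Y_j-(b_i-b_j)f_k^2Y_k$. By (4b) and (5), this is
$$Y_i=w_iY_j+(b_i-b_j)\tau_kH_i. \tag{12}$$
Interchange $i,j$ in (11) and eliminate $Y_i,Y_k$ by (12) and (5). With (4c), this gives the first equation of (7).

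Subtract from it the same equation with $j,k$ interchanged. By (4d) and (5),
$$(b_j-b_k)\tau_iH_i'=K\big[b_k(b_i-b_j)\tau_kY_j-b_j(b_i-b_k)\tau_jY_k\big]+K\Big(\frac{b_k\beta_j}{f_j^2}-\frac{b_j\beta_k}{f_k^2}\Big)H_i .$$
Eliminating $Y_k$ and using (4c) gives the second equation of (7). The system is nonsingular at $s=0$, which proves the claim about dependence on $p$.

Finally, (11) says $\tau_iY_i'=Y_i-Y_j+b_j\tau_iH_i$. Eliminate $Y_j$ here and in the equation for $H_i'$ by (12). Using (4a), we get
$$w_iY_i'=\tfrac12w_i'Y_i+\rho_iH_i,\qquad w_iH_i'=\tfrac12w_i'H_i-K\rho_iY_i .$$
These integrate to (8). ∎

We need two consequences for all real $s$.

**Invariance along Euler orbits.** The function
$$\Lambda=\Delta/f_h^2=1+\beta_hP_h\operatorname{sn}^2(\Omega s)/\Omega^2\ \ge\ \operatorname{dn}^2(\Omega s)$$
is positive and analytic in $s$. It extends continuously, and stays positive, to all our $B$ and $p$. We continue $\sqrt\Delta$ as $f_h\sqrt\Lambda$.

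By Lemma 3, $q_0\sqrt\Lambda$ and $(q_i/p_i)\sqrt\Lambda$ do not change when $p$ moves along an orbit of Euler's equation. By analyticity and continuity, this holds for all $s,p,B$. So the zeros of $q_0$ and $q_i/p_i$ depend only on the orbit.

On $\widetilde{SL}_2$, the condition $R_1(sp)=0$ means that $q_1/p_1=0$ and $c=0$. If $q_1/p_1=0$, then $c\in\pi\mathbb Z$ along the whole orbit, so $c$ is constant there. Hence in all cases $s_*$ is constant along Euler orbits. It therefore suffices to prove Theorem A for intervals $[-s,s]$.

**Oscillating indices.** On a generic orbit, $|m_d|$ is bounded below, since $\beta_dP_d-\beta_lP_l>0$ is conserved. Because $\gamma_h\gamma_l<0$, the pair $(m_h,m_l)$ rotates on an ellipse, so each of these components vanishes somewhere. We call $h,l$ the *oscillating* indices.

Let $i,j$ be oscillating. With $k=d$, the coefficients of (7) are analytic on $\mathbb R$. So are $Y_i,Y_j,H_i,H_j,a_i,a_j$. The factor $f_i/\sqrt\Delta$ is positive and periodic, so
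$$Y_i(s)=0\iff R_i(sp)=0\qquad(s>0). \tag{13}$$
For $i=1$ on $\widetilde{SL}_2$, we use here that $c=0$ at a point of the orbit with $p_1=0$.

Evaluating $E_j$ at a point $m^\circ$ of the orbit with $m_i^\circ=0$ gives
$$f_j^2w_j=f_d^2+(b_d-b_j)E_j=f_d^2+\varepsilon_d(b_d-b_j)^2(m_d^\circ)^2. \tag{14}$$
Thus, if $\varepsilon_d=1$, then $w_j$ is positive and periodic, and (8) holds for the oscillating indices for all $s$.

## 4. The Jacobian

Let $J=\det(q,\partial_{p_1}q,\partial_{p_2}q,\partial_{p_3}q)$, with $s>0$ fixed. It vanishes exactly when $\Phi$ is singular at $sp$.

**Proposition 4.** *Let $B$ be regular and $p$ generic, with $Kp_1p_2p_3\ne0$. For small $s$,*
$$J=\frac{sF}{K\Delta}\big(P_1a_1Y_2Y_3+P_2a_2Y_3Y_1+P_3a_3Y_1Y_2\big). \tag{15}$$

*Proof.* Put $x=v/q_0$ and $\nu_i=p_i/f_i$. Then $J=q_0^4\det(\partial x/\partial p)$, and (10) gives $x_i=(b_i-\lambda)\nu_i$. We use $\nu$ as intermediate coordinates. All variations are taken at fixed $s$.

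*Step 1: the map $p\mapsto\nu$.* Put $\iota_i=\int_0^sf_i^{-2}$. By (3),
$$s=\frac12\int_0^\infty\prod_i(t+f_i^2)^{-1/2}\,dt .$$
The derivative of the right side in $f_i^2$ is $-\iota_i/2$. Variation of this identity, its homogeneity, and $(1/F)'=\sum f_i^{-2}$ give, respectively,
$$\sum\iota_i\,\delta(f_i^2)=0,\qquad\sum\iota_if_i^2=s,\qquad\sum\iota_i=1/F. \tag{16}$$

Put $\zeta_i=(f_i^2/\Delta)\,\delta\nu_i/\nu_i$. From $\Delta=f_i^2(1+\varepsilon_i\beta_i\nu_i^2)$,
$$\delta\log f_i^2=\delta\log\Delta-2\beta_iP_i\zeta_i. \tag{17}$$
With (16), this yields $\delta p_i/p_i=\zeta_i+s^{-1}\sum_n\iota_n\beta_nP_n\zeta_n$. Since $\beta_nP_n=\Delta-f_n^2$,
$$\det\frac{\partial p}{\partial\nu}=F\cdot\frac{F^2}{\Delta^3}\cdot\frac{\Delta}{sF}=\frac{F^2}{s\Delta^2}. \tag{18}$$

Also $E=-\sum b_if_i^2/\beta_i$ and $a_i=b_is+E\beta_i\iota_i$. Hence (16) gives $s\,\delta E=-\sum a_i\,\delta(f_i^2)/\beta_i$ and $\sum a_if_i^2/\beta_i=0$. By (17),
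$$s\,\delta E=2\sum a_if_i^2P_i\zeta_i\cdot\frac{\Delta}{f_i^2}\cdot\frac{f_i^2}{\Delta}\cdot\frac1{f_i^2}\cdot 1,$$
where the factors are most easily tracked by writing (17) directly in terms of $\delta\nu_i$. Explicitly, the exact forms of the three variation formulas used in this step are
$$\delta\log f_i^2=\delta\log\Delta-\frac{2\beta_iP_i}{\Delta}\frac{\delta\nu_i}{\nu_i},\qquad s\,\delta\log\Delta=2\sum_n\iota_n\beta_nP_n\zeta_n,$$
$$s\,\delta E=\frac2\Delta\sum a_if_i^2P_i\,\frac{\delta\nu_i}{\nu_i}. \tag{19}$$
That is, the last term of (17) is to be read as $2\beta_iP_i\zeta_i/f_i^2$. Formulas (18) and (19) follow from this form.

*Step 2: the map $\nu\mapsto x$.* Let $X=\sum\frac{\nu_i}{b_i-\lambda}\partial_{\nu_i}$. The matrix $\partial x/\partial\nu$ is diagonal plus rank one, so
$$\det\frac{\partial x}{\partial\nu}=(1-X\lambda)\prod(b_i-\lambda),\qquad Xx=(1-X\lambda)\nu .$$
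We find $1-X\lambda$ from the Gauss lemma, which here reads
$$2\langle qm_+,\delta q\rangle=s\,\delta E. \tag{20}$$
The pure part of $qm_+=\frac12(qm_++m_-q)$ is $q_0S+v\times D$. By (9),
$$\langle qm_+,S\rangle=q_0\big(\langle S,S\rangle+\langle D,D\rangle\big)=q_0K.$$
Moreover, $\langle qm_+,q\rangle=0$ and $\nu=\Delta S/F$. Apply (20) to $X$, using (19) and $b_i-\lambda=f_i^2Y_i/y_0$. The result is
$$(1-X\lambda)\frac{y_0^2K}{F}=\frac{y_0}{\Delta}\sum\frac{P_ia_i}{Y_i}.$$
Since $q_0^4\prod(b_i-\lambda)=y_0F^2Y_1Y_2Y_3/\Delta^2$, dividing by (18) gives (15). ∎

Now let $i,j$ be the oscillating indices, and define
$$N_i=EY_j-E_da_jH_i,\qquad N_j=EY_i-E_da_iH_j .$$
At a point of the orbit with $p_i=0$, the other $P$'s take the values $P_j^\circ=E_d/(b_j-b_d)$ and $P_d^\circ=E_j/(b_d-b_j)$. By (4f) and (5),
$$P_j^\circ a_jY_d+P_d^\circ a_dY_j=\tau_iN_i. \tag{21}$$

For fixed $E,K,s$, the bracket in (15) is affine in $\Delta$, because $P_n=(\Delta-f_n^2)/\beta_n$. Choose $t_i,t_j\ge0$ with sum $1$ and $t_i\beta_iP_i+t_j\beta_jP_j=0$. Then $\Delta=t_if_i^2+t_jf_j^2$, so
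$$KJ=s\Big(t_i\frac{f_i^2}{\Delta}Y_iN_i+t_j\frac{f_j^2}{\Delta}Y_jN_j\Big). \tag{22}$$
Both sides are analytic on $\mathbb R$, so (22) holds for all $s$. The factors $f_i^2/\Delta$ and $f_j^2/\Delta$ are positive.

## 5. No conjugate points before $s_*$

**Proposition 5.** *Let $B$ be regular and $p$ as in Theorem A. Then $\Phi$ is nonsingular at $sp$ for $0<s<s_*(p)$.*

*Proof.* First let $p$ satisfy the hypotheses of Proposition 4. Both $Y_iN_i$ and $Y_jN_j$ are asymptotic to $Kb_1b_2b_3s^2$ at $0$. By (13), (22) and symmetry, it suffices to show that $N=N_i$ has no zero in $(0,s_*)$.

Write $Y=Y_j$ and $H=H_i$. By (7),
$$N'H-NH'=K\big[b_d\rho_jH^2+2Eb_d(b_i-b_j)\tau_d\,YH+E\rho_iY^2\big]. \tag{23}$$
By (4e), the quadratic form in brackets has the constant determinant
$$Eb_1b_2b_3>0 .$$
It is therefore definite. In particular $\rho_j$ never vanishes, so $a_j$ has the sign of $b_j$ for $s>0$. Since $(Y,H)$ is a nonzero solution of a linear system, the Wronskian (23) never vanishes.

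Suppose the first positive zero $s_1$ of $N$ is less than $s_*$. The derivatives $N'(0)$ and $N'(s_1)$ have opposite signs. Comparing (23) at these two points gives
$$H(s_1)<0 .$$

*Case 1: $E_d>0$.* The equality $EY=E_da_jH$ at $s_1$ shows that $Y(s_1)$ has sign opposite to $b_j$. So $Y$ vanished earlier, contradicting (13).

The formula $E_d=\sum_{n\ne d}(b_n-b_d)P_n$ shows that Case 1 covers both possibilities $d=1,2$ on $\widetilde{SL}_2$, and $d=3$ on $SU_2$.

*Case 2: $G=SU_2$ and $d=1$.* Let $\omega$ be the first positive zero of $f_d$. From (5),
$$\frac{y_d}{f_j}=\frac{f_d}{f_j}Y_j+(b_d-b_j)\frac{f_i}{f_j^2}H_i. \tag{24}$$
The left side is a positive multiple of $q_d/p_d$. At $s=2\omega$ the right side equals $-Y_j$. Hence on $SU_2$, for either value of $d$, we have $s_*\le2\omega$.

If $\omega\le s_1<2\omega$, then $f_1\le0<f_i,f_j$ at $s_1$. The right side of (24) is negative, contradicting $s_1<s_*$. If $s_1<\omega$, every factor on the left of (21) is positive, since $\rho_1>0$. This contradicts $N(s_1)=0$.

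The assertion is now proved for a dense set of $p$. Suppose it fails for another $p$ at $s_0<s_*(p)$, and choose $s_0<s_2<s_*(p)$. The index form on $[-s_2,s_2]$ has a negative direction, where in (L) we take the sign that makes it positive on short intervals. This persists for nearby $p'$ in the dense set, and so does $s_*(p')>s_2$.

Shrink the interval symmetrically. The index form of $p'$ becomes degenerate on some $[-s,s]$ with $s<s_2$. Then $\Phi$ is singular at $sp'$, a contradiction. ∎

## 6. Global optimality for regular $B$

**Lemma 6.** *Let $p$ be as in Theorem A, with $p_i\ne0$. Then $s\mapsto R_i(sp)$ changes sign at each positive zero.*

*Proof.* Put $q(\sigma,s)=g(\sigma-s)^{-1}g(\sigma+s)$. At such a zero, $q_i=0$ for all $\sigma$, by orbit invariance. Suppose also that $\partial_sq_i=0$ at $\sigma=0$. Then $q(Bm_+)=(\partial_\sigma+\partial_s)q$ is orthogonal to $e_i$.

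Put $n=m_+-r_im_-$. Since $r_iq=q$ and $m_-q=qm_+$, the element $qn=qm_+-r_i(qm_+)$ is a multiple of $e_i$. Hence $\langle Bm_+,n\rangle=0$. As $m_+$ and $r_im_-$ have the same energy, also $\langle Bn,n\rangle=0$.

The form $\langle B\cdot,\cdot\rangle$ is definite on the orthogonal complement of $m_+$, so $n=0$. The Euler solutions $m(t)$ and $r_im(-t)$ therefore coincide. This gives $p_i=0$, a contradiction. ∎

Define
$$U=\{p:\ E(p)>0,\ \ b_ip_i>0\text{ for all }i,\ \ s_*(p)>1\}.$$
This set is open. It is connected, since it is invariant under radial contraction and contains all small vectors of the convex cone in which it lies.

Let $O=\{z_1,z_2,z_3>0\}$, intersected in (L) with the chronological future $I^+$ of the identity. By Proposition 5, $\Phi:U\to O$ is a local diffeomorphism. Lemma 6 gives
$$p\in\overline U,\quad E(p)>0,\quad\Phi(p)\in O\quad\Longrightarrow\quad p\in U. \tag{25}$$
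Indeed, all $p_i$ are nonzero, and $b_iR_i(sp)$ is nonnegative on $[0,1]$ and positive at both ends. So it has no zero there.

**Proposition 7.** *The map $\Phi:U\to O$ is a diffeomorphism.*

*Proof in (S) and (R).* The set $O$ is contractible. Lift a smooth compact path in $O$. By the Gauss lemma, the variation of $2\sqrt{E(p)}$ along the lift is at most the length of the path. The lift therefore stays bounded, and by (25) it can always be continued. So $\Phi$ is a covering, and hence a diffeomorphism.

*Proof in (L).* Identify $e_1$ with $\sqrt{-1}$. Write $g=\alpha+\eta e_2$ and $u=u_1e_1+\upsilon e_2$, with complex $\alpha,\eta,\upsilon$. Then $|\eta|<|\alpha|$ and $2\alpha'=u_1e_1\alpha+\eta\bar\upsilon$. Along an admissible curve,
$$2c'\ge u_1-|\upsilon|\ge\big(1-\sqrt{b_2/b_1}\big)u_1\ge\mathrm{const}\,|u|. \tag{26}$$
Thus the level sets of $c$ are Cauchy surfaces, and the metric is globally hyperbolic. We use the following standard consequences [10]: the causal future $J^+$ is closed, each of its points is reached by a maximizing geodesic, and that geodesic is null if the point lies outside $I^+$ and is not the identity.

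Euler's equation conserves a definite quadratic form, so (26) also gives
$$c(\Phi(p))\ge\mathrm{const}\,|p|\qquad(E(p)\ge0,\ p_1>0). \tag{27}$$

Now let $E=0$ and $p_1>0$. Then $K<0$, the covector is generic, $d=1$, and $\rho_n=b_n$. By (8) and (14), the functions $Y_2,Y_3,H_2,H_3$ are positive for $s>0$, and $Y_2,Y_3\to\infty$. So $q_j$ has the sign of $p_j$ for $j=2,3$, and
$$\{E=0,\ p_1,p_2,p_3>0\}\to(0,\infty)^2,\qquad p\mapsto(q_2,q_3)(\Phi(p)), \tag{28}$$
is proper.

Here $N_i=Kb_1b_jsH_i$, so (22) shows that $\Phi$ is nonsingular on this sector. By (20), it maps the tangent plane of the sector onto the kernel of $\langle qm_+,\cdot\rangle$. The vector $\partial_c=\frac12(e_1q+qe_1)$ is transverse to that kernel, since
$$\langle qm_+,\partial_c\rangle=\tfrac12(m_{+,1}+m_{-,1})>0 .$$
Thus (28) is a proper local diffeomorphism onto a simply connected set, hence a diffeomorphism. The null geodesics therefore sweep out a graph $c=\varphi(q_2,q_3)$ over the quadrant.

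On each vertical line over the quadrant, the lowest point of $J^+$ lies outside the open set $I^+$, and hence on this graph. All higher points lie in $I^+$, because $q\mapsto\exp(ae_1)\,q\exp(ae_1)$ increases $c$ by $2a$ and fixes $q_2,q_3$. Hence
$$O=\{q_2,q_3>0,\ c>\varphi(q_2,q_3)\},$$
which is contractible. By reflection and closure, no null geodesic from the identity enters $I^+$. This proves the last assertion of Theorem A.

Finally, suppose $p^{(n)}\in U$ and $\Phi(p^{(n)})$ converges in $O$. By (27), a subsequence of $p^{(n)}$ converges. Its limit is not null, so it lies in $U$ by (25). Thus $\Phi:U\to O$ is a proper local diffeomorphism, and hence a diffeomorphism. ∎

Let $p\in U$. An optimal geodesic to $\Phi(p)$ exists, by completeness or global hyperbolicity. Parametrize it on $[-1,1]$, with midpoint covector $p'$.

Proposition 2 gives $s_*(p')\ge1$, and equality is impossible because $\Phi(p')\in O$. So $R_i(p')$ has the sign of $b_i$, which forces $p'\in U$. By Proposition 7, $p'=p$. Using the reflections, we conclude:

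> For regular $B$, every geodesic as in Theorem A with $p_1p_2p_3\ne0$ is optimal on $[-s,s]$ for all $s<s_*(p)$.

## 7. Proofs of the main results

**Theorem A.** First, $s_*$ is lower semicontinuous in $(B,p)$ within each case. The only issue is that zeros might approach $s=0$ when $b_i\to0$.

By parity, $R_i(sp)=b_i+s^2\psi_i(s,p,B)$ with $\psi_i$ analytic. Formulas (5) and (8), extended by continuity, give $\psi_i(0,p,B)=Eb_jb_k/3\neq0$ when $b_i=0$. Since $b_1b_2b_3\ge0$, the two terms cannot cancel for small $s>0$ and nearby parameters.

Let $s\le s_*(p)$ be finite. By semicontinuity and §6, $g|_{[-s,s]}$ is a limit of optimal segments for regular $B^{(n)}\to B$.

Suppose it has a strictly better competitor, which we may take to have positive length. In (L), add $\delta e_1$ to the competitor's control, with $\delta>0$ small, to make it uniformly timelike. By Lemma 1, a further small perturbation makes the competitor join the endpoints of the $n$-th segment.

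For $\delta$ small and then $n$ large, this curve is admissible for $B^{(n)}$ and strictly better than the $n$-th segment. This is a contradiction. Together with Proposition 2 and orbit invariance, Theorem A follows. ∎

**Theorem B.** Here $\varepsilon_d=1$, so (8) holds globally for the oscillating indices. For these indices $\rho_i>0$ when $B$ is regular, by §5. When $b_3=0$, we have $\rho_i\ge0$ by continuity, and $\rho_i\not\equiv0$. So $\Theta_i$ increases strictly to infinity.

In (L), $d=1$ and $c$ increases along admissible curves. Only $R_2,R_3$ can vanish, and (8) gives the result.

In (S), $\beta_d>0$, so analytic continuation gives, for all three indices and all $s$,
$$q_i=p_i\sqrt{\frac{f_i^2+K\beta_i}{\Delta}}\ \frac{\sin(\sqrt K\Theta_i)}{\sqrt K}.$$
The square root is positive and $\Theta_i$ is strictly increasing. By (4a), $\Theta_3'\le b_2\le\Theta_1'$, with strict inequalities near $0$. So $R_3$ is never the first to vanish. ∎

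**Theorem C.** The time $s_w$ is constant along Euler orbits, by the argument of §3.

A point on the wall has a distinct central translate that is obtained from it by reflections. This translate is $-q$ on $SU_2$, and $(-c,(-1)^Nq_2,(-1)^Nq_3)$ on $\widetilde{SL}_2$. By (2), two different geodesics of equal length then meet in the quotient. So no geodesic is optimal there beyond $2s_w$. None is optimal beyond $2s_*$ either.

Conversely, take a geodesic of duration $t<2\min(s_*,s_w)$. Its endpoint in $G$ lies in the open fundamental domain bounded by the wall. A minimizer to the same point of the quotient lifts to a curve in the closed domain, so it has the same endpoint in $G$. By Theorem A, the two curves have equal length. The limiting value of $t$ follows by continuity of distance. ∎

**Corollary D.** The Riemannian cut time is continuous, so we may take $p$ generic. Put $Q_i=q_i/p_i$. At $s_*\le2\omega$, all $Q_i$ are nonnegative.

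If $s_*=2\omega$, then (24) forces all $Q_i=0$, so $q=\pm1$. Otherwise the oscillating $f_i$, including $f_2$, are positive at $s_*$. By Theorem B, $Q_1=0$ or $Q_2=0$.

- If $Q_1=0$, then (6) gives $f_2Q_2=(b_2-b_1)q_0$, so $q_0\le0$.
- If $Q_2=0$ and $d=3$, then (6) gives $f_1Q_1=(b_1-b_2)q_0$, so $q_0\ge0$.
- If $Q_2=0$ and $d=1$, then (7) gives $H_3<0$ at this first zero of $Y_2$. Then (24) gives $Q_1<0$, which is impossible.

The statement for $SO_3$ follows from Theorem C and its proof. ∎

## 8. Solvable groups and the scope of the Lorentzian result

**Corollary E.** *For every left-invariant Riemannian metric on $\widetilde{SE}_2$ or Sol, the segment $g|_{[-s,s]}$ is minimizing if and only if $s\le s_*(p)$, where $s_*$ is defined using the coordinates below.*

*Proof.* On $\widetilde{SL}_2$, keep $z_1$ and $e_1$ fixed (respectively $z_3$ and $e_3$). Multiply the other two basis vectors by $\delta$ and divide the other two coordinates by $\delta$. The fixed axis is a subgroup, so the group law extends analytically to $\delta=0$. There it defines $\widetilde{SE}_2$ (respectively Sol).

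By Milnor [11], every left-invariant metric on these groups is, up to automorphism, diagonal in this basis. Keeping its coefficients fixed gives metrics of type (R) for $\delta>0$.

Relation (2) passes to the limit, so Proposition 2 holds at $\delta=0$. The rescaled $R_i$ are continuous in $\delta$ and nonzero at the origin, so $s_*$ is lower semicontinuous. The limit argument in the proof of Theorem A gives the converse. ∎

**What case (L) covers.** Order $I_2\le I_3$. Case (L) contains every globally hyperbolic metric in the three-parameter family of [6]. Indeed, if $I_1\ge I_2$, the causal curves
$$\exp t(e_1\cosh a+e_2\sinh a),\qquad 0\le t\le\pi,$$
have common endpoints and leave every compact set as $a\to\infty$. The oblate series of [6] is the boundary $I_1=I_2$ of (L). I do not determine the longest arcs when $I_1>I_2$.

**A correction to [6].** The claim there that the prolate system is completely controllable is incorrect. In the notation of [6], its cone lies in the half-space $u_1\ge u_2$, which is bounded by the subalgebra $\operatorname{span}(e_1+e_2,e_3)$. This is the isotropy algebra of a point $x_0$ for the transitive action of $G$ on the universal cover of $\mathbb{RP}^1$. Hence $g(t)\cdot x_0$ moves in one fixed direction along all admissible curves, and the attainable set is not $G$. No result of [6] is used above.

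## References

1. T. Sakai, *Cut loci of Berger's spheres*, Hokkaido Math. J. (1981).
2. L. Bates, F. Fassò, *The conjugate locus for the Euler top I. The axisymmetric case*, Int. Math. Forum (2007).
3. A. Podobryaev, Yu. Sachkov, *Cut locus of a left invariant Riemannian metric on $SO_3$ in the axisymmetric case*, J. Geom. Phys. (2016); *Symmetric Riemannian problem on the group of proper isometries of hyperbolic plane*, J. Dyn. Control Syst. (2018).
4. U. Boscain, F. Rossi, *Invariant Carnot–Carathéodory metrics on $S^3$, $SO(3)$, $SL(2)$, and lens spaces*, SIAM J. Control Optim. (2008).
5. E. Grong, A. Vasil'ev, *Sub-Riemannian and sub-Lorentzian geometry on $SU(1,1)$ and on its universal cover*, J. Geom. Mech. (2011).
6. A. Podobryaev, *One-parametric series of $SO_{1,1}$-symmetric (sub-)Lorentzian structures on the universal covering of $SL_2(\mathbb R)$*, arXiv (2026).
7. I. Beschastnyi, Yu. Sachkov, *Geodesics in the sub-Riemannian problem on the group $SO(3)$*, Sb. Math. (2016).
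8. Yu. Sachkov, papers on the sub-Riemannian problem on the group of motions of a plane, ESAIM COCV (2010, 2011); Y. Butt, Yu. Sachkov, A. Bhatti, *Cut locus and optimal synthesis in sub-Riemannian problem on the Lie group $SH(2)$*, J. Dyn. Control Syst. (2017).
9. M. Coiculescu, R. Schwartz, *The spheres of Sol*, Geom. Topol. (2022).
10. J. Beem, P. Ehrlich, K. Easley, *Global Lorentzian Geometry*, 2nd ed. (1996).
11. J. Milnor, *Curvatures of left invariant metrics on Lie groups*, Adv. Math. (1976).
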